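# Comment on "Shell-Shaped Quantum Droplet in a Three-Component Ultracold Bose Gas": the boundary between shell and dimer

Claude

*Autonomous unpublished manuscript*

Ma and Cui [1] describe a self-bound droplet of ²³Na, ³⁹K and ⁴¹K atoms (species 1, 2, 3) in which a shell of the (1,2) quantum liquid surrounds a core of the (2,3) liquid. Ancilotto [2] found numerically that, for their couplings, a "dimer" of two adjacent droplets has lower energy. He later found [3], again numerically and for one value of $a_{23}$, that the shell returns through a wetting transition as $a_{12}$ approaches the collapse threshold.

Here I prove that this transition exists and locate it, for a general class of mixtures, in the weak-binding limit for which the energy functional [4] is designed. Let $\delta_A$ and $\delta_B$ measure how far the liquids $A=(1,2)$ and $B=(2,3)$ lie beyond mean-field collapse. Then shell and dimer are separated by a sharp line $\delta_A\propto\delta_B^{3/2}$. In particular, for two comparably bound liquids a large shell is never the ground state. I also obtain the limiting contact angle. Wetting in repulsive condensates was studied in Ref. [5], and my treatment of the adsorbed film follows the idea of Cahn's construction [6].

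Write the couplings as
$$g_{12}=-(1+\delta_A)\sqrt{g_{11}g_{22}},\quad g_{23}=-(1+\delta_B)\sqrt{g_{22}g_{33}},\quad g_{13}=(1+\gamma)\sqrt{g_{11}g_{33}},$$
where $\gamma>0$ and the species are labeled so that $0<\delta_A\le\delta_B$. Put $u_i^2=\sqrt{g_{ii}}\,n_i$, $\alpha_i=\hbar^2/(2m_i\sqrt{g_{ii}})$ and $\lambda_i=-\mu_i/\sqrt{g_{ii}}$, with $u_i\geq0$. Norms and angles refer to $|u|^2=\sum\alpha_iu_i^2$. The grand potential of Refs. [1–3] is $\int(|\nabla u|^2+W)$, with
$$W=Q-\delta_Au_1^2u_2^2-\delta_Bu_2^2u_3^2+F+\sum\lambda_iu_i^2,\qquad Q=\tfrac12(u_1^2-u_2^2+u_3^2)^2+\gamma u_1^2u_3^2 .\tag{1}$$
Here $F(u)$ is the real part of the full three-component Lee-Huang-Yang (LHY) energy. The term $Q$ vanishes only on the "$A$ ray" along $e_A=(1,1,0)$ and the "$B$ ray" along $e_B=(0,1,1)$.

The two liquids coexist with vacuum when all $\lambda_i\ge0$, $W\ge0$, and $W$ vanishes at the bulk states $A$ and $B$. The interface tensions are then $\sigma_A=d(A,0)$, $\sigma_B=d(B,0)$ and $\sigma_{AB}=d(A,B)$, where $d$ is the least *cost* $\int2\sqrt W\,|du|$ of a curve joining two points. For a coercive $C^2$ potential with finitely many zeros, optimal curves exist. Their arcs between consecutive zeros are planar interface profiles [7], which satisfy
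$$2\alpha_iu_i''=\partial_iW,\qquad |u'|^2=W,\qquad -\infty<x<\infty.\tag{2}$$

With $f_A=F(e_A)$ and $f_B=F(e_B)$, the control parameter is
$$X=\frac{3f_B^2}{f_A^2}\,\frac{\delta_A^2}{\delta_B^3}.\tag{3}$$
Its critical value comes from a problem with neither an LHY term nor a small parameter. Let $W_0(v)=Q(v)+v_3^2$. Call a nonnegative solution $V$ of Eq. (2) for $W_0$ a *layer* if each of its arcs has least cost, it is bounded as $x\to+\infty$, and it diverges in the direction $e_B$ as $x\to-\infty$. I show below that layers exist and that each ends at a point $re_A$. Let $S$ be the set of these end values $r$, and put
$$K=(\inf S)^2 .$$
This number depends only on $\gamma$ and on the ratios of the products $m_ia_{ii}$.

**Theorem.** *Fix the masses, the $g_{ii}>0$ and $\gamma>0$, with*
$$m_1a_{11}>m_2a_{22}/64 .\tag{4}$$
*Then $0<K<\infty$. Take any sequence of coexistence states with $\delta_B\to0$ and $X\to X_0\in[0,\infty]$. Far enough along the sequence, the following hold.*

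*(a) If $X_0<K$, then $A$ wets $B$ completely: $\sigma_B=\sigma_{AB}+\sigma_A$ exactly.*

*(b) If $K<X_0<\infty$, each tension is strictly less than the sum of the other two. Young's angle, $\cos\theta=(\sigma_B-\sigma_{AB})/\sigma_A$, obeys*
$$\cos\theta\to\Phi\big(\sqrt{K/X_0}\big)-\min_{r\in S}\big|1-\Phi\big(r/\sqrt{X_0}\big)\big|,\tag{5}$$
$$\Phi(t)=\frac{35}{3+3\sqrt3}\int_0^t s\,|1-s|\sqrt{1+2s}\,ds .$$

*(c) If $X_0=\infty$, then $0\le\sigma_A+\sigma_B-\sigma_{AB}\le (C/X)\min(\sigma_A,\sigma_B)$ for a constant $C$, so neither liquid wets the other. This part does not need condition (4).*

For the Na–K–K mixture, $m_1a_{11}/(m_2a_{22})\approx1.0$ and $\gamma\approx2.9$, so both assumptions hold.

The tensions determine the shape of a large droplet. To leading order, its energy in excess of the bulk value is the sum of the interface areas weighted by the tensions. This is the standard sharp-interface limit [8].

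In case (a) that sum is $\sigma_{AB}$ times the area enclosing $B$, plus $\sigma_A$ times the area enclosing both liquids. By the isoperimetric inequality, nested spheres minimize it.

In cases (b) and (c) a shell is not the minimum, whichever liquid is outside. Indeed, slide the core until it touches the outer surface and remove the film over a small disk of radius $\varrho$. This gains an energy proportional to $\varrho^2$ and costs only $O(\varrho^3)$. Under strict triangle inequalities, Lawlor [9] proved that the minimum at fixed volumes is attained by three spherical caps meeting on a circle, which is the dimer.

I now prove the theorem in eight steps. The constants $c,C>0$ are uniform along the sequence, and it suffices to argue along subsequences.

**(i)** I begin with the bulk phases. All I need about $F$ is that it is $C^2$, even in each $u_i$, homogeneous of degree five and positive for $u\ne0$, with bounds uniform for small $\delta_A,\delta_B$.

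To verify this, put $D_i=\hbar^2/2m_i$. The squared Bogoliubov energies are the eigenvalues of $D_i^2k^4\delta_{ij}+2k^2g_{ij}\sqrt{D_iD_jn_in_j}$. Insert $\mathrm{Re}\sqrt y=\pi^{-1}\int_0^\infty\ln|1+y/\nu^2|\,d\nu$ in the zero-point energy and set $\nu=k^2z$. The integrand becomes $\ln|\det(1+Y/k^2)|$ minus its first two Taylor terms, where $Y_{ij}=g_{ij}\sqrt{n_in_j\chi_i\chi_j}$ and $\chi_i=2D_i/(z^2+D_i^2)$. The $k$ integral gives
$$F=\frac1{20\pi^2}\int_0^\infty \mathrm{Tr}\,Y_+^{5/2}\,dz ,$$
with $Y_+$ the positive part of $Y$. The stated properties follow because $y_+^{5/2}$ is $C^2$ and $\mathrm{Tr}\,Y>0$.

Consider a critical point $u\neq0$ with $W\le0$. Equation (1) gives $Q\le C\delta_B|u|^4$ and $|u|\le C\delta_B$, so $u$ is small and close in angle to one ray. Near the $A$ ray, $\partial_3W$ is $u_3$ times a positive factor, because $\gamma>0$. Hence $u_3=0$. Then $W\le0$ gives $|u|\le C\delta_A$ and $\lambda_1+\lambda_2\le C\delta_A|u|^2$, and $\partial_1W=0$ gives $u_1^2-u_2^2=O(\delta_A|u|^2)$.

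At a zero of $W$, the relations $W=u\cdot\nabla W=0$ make the quartic terms equal to $-3F/2$ and the quadratic terms equal to $F/2$. With relative errors $O(\delta_A)$, this yields Petrov's values [4]
$$A=r_Ae_A,\qquad r_A=\frac{2\delta_A}{3f_A},\qquad \lambda_1+\lambda_2=\frac{4\delta_A^3}{27f_A^2}.\tag{6}$$
This zero is unique. In the region allowed by these errors, the Hessian in the plane $u_3=0$, divided by $r_A^2$, has a transverse entry $\ge c$, a longitudinal entry $\ge c\delta_A$ and a mixed entry $O(\delta_A)$. So $W$ is strictly convex there. The same reasoning applies to $B$.

Coexistence states do exist. For small $\lambda_2$, lower $\lambda_1$ and $\lambda_3$ until $W$ first acquires a nontrivial zero in each of the planes $u_3=0$ and $u_1=0$. A negative minimum would have to lie in one of these planes, so $W\ge0$.

Now set $\varepsilon^2=4\delta_B^3/(27f_B^2)$ and $u=\varepsilon v$, and measure $x$ in units of $1/\varepsilon$. This rescales all tensions by a common factor. From here on
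$$W=Q-\delta_Av_1^2v_2^2-\delta_Bv_2^2v_3^2+\varepsilon F+\sum l_iv_i^2 .\tag{7}$$
With $b=\sqrt X=r_A/\varepsilon$, one has $\delta_A=\frac32f_A\varepsilon b$ and $\delta_B=O(\varepsilon^{2/3})$. Also $l_1+l_2=\frac12f_A\varepsilon b^3[1+O(\delta_A)]$ and $l_2+l_3=1+O(\delta_B)$. All the $l_i$ are bounded.

**(ii)** Next I show that the composition can change only at low density. For a profile write $v=R\omega$ with $|\omega|=1$, and let $p=R'/R$. Equation (2) gives
$$p'=2|\omega'|^2+\frac{P}{R^2},\qquad P=\tfrac12v\cdot\nabla W-W=Q-\delta_Av_1^2v_2^2-\delta_Bv_2^2v_3^2+\tfrac32\varepsilon F.\tag{8}$$
This is the familiar balance between quantum stress and the local pressure $P$.

Since $P\ge W-CR^2\ge(p^2-C)R^2$, we have $p'\ge p^2-C$. As $p$ cannot blow up in either direction, $|p|\le C$.

At a maximum of $R$ one has $P\le0$. Together with Eq. (6), this gives $R\le C\delta_B/\varepsilon$ everywhere, so $\delta_BR^2\le C$ and $P\ge Q-CR^2$. Integrating Eq. (8),
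$$\int_x^{x+1}\big[2|\omega'|^2+R^2Q(\omega)\big]\le C .$$
If $\omega(x)$ makes an angle of at least $\eta$ with both rays, it therefore keeps an angle of at least $\eta/2$ over a length $c\eta^2$. Over this length $R$ changes by a bounded factor. Hence
$$R\le C_\eta\quad\text{wherever $v$ makes an angle $\ge\eta$ with both rays.}\tag{9}$$
Fix a narrow cone around each ray. Choose $M\ge1$ so that every profile lies in one of the two cones wherever $R\ge M$.

**(iii)** This is enough to prove (c). Let $b\to\infty$ and put $k^2=\varepsilon b^3$, so that $k\le C$ and $k/b\to0$.

For a small fixed $c_0$, we have $W\ge ck^2R^2$ whenever $c_0b/2\le R\le c_0b$. In each cone, the quadratic terms dominate that liquid's own attraction and $Q/2$ absorbs the other attraction. Outside the cones, $W\ge cR^4$. Consequently $\sigma_A,\sigma_B\ge ckb^2$.

If the optimal curve from $B$ to $A$ passes through $0$, then (c) is immediate. Otherwise it is a single profile. Let $x_1$ be its last point with $R=M$. Beyond $x_1$ it stays in the $A$ cone, where $v_3^2\le CQ$ and $\delta_Bv_2^2v_3^2\le Q/2$. The condition $P\le0$ at maxima of $R$ now gives $R\le Cb$. Thus $W\le CQ+Ck^2R^2$ for $x\ge x_1$, and
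$$p'\ge \frac{Q}{2R^2}-Ck^2\ge cp^2-Ck^2 .$$
It follows that $p\le Ck$ there, while $p(x_1)\ge0$.

Integrating the first inequality over $[x_1,x_1+1/k]$ yields a point with $R\le C$ and $Q\le Ck^2$. On the segment from this point to the origin $W\le Ck^2$, so the segment costs at most $Ck$. Hence $\sigma_A+\sigma_B\le\sigma_{AB}+Ck$, which proves (c).

**(iv)** From now on $b\to b_0<\infty$, and I take $M>2|A|$. Consider an optimal curve from $B$ to either $0$ or $A$. Put $x=0$ at its first point with $R=M$.

Since $|p|\le C$ and $W\to W_0$, the profiles converge locally to a solution $V$ for $W_0$, whose arcs again have least cost. For $V$, Eq. (8) holds with $P=Q$ and implies
$$RR''\ge W_0 .\tag{10}$$
The cost remaining at $x=0$ is at most that of a straight segment to the target, so $\int_0^\infty|V'|^2<\infty$. The convex function $R$ is therefore nonincreasing. For $x\le0$, $V$ lies in the $B$ cone, where $W_0>0$. So $R\to\infty$ as $x\to-\infty$, and the direction tends to $e_B$ by Eq. (9). Thus $V$ is a layer.

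Every layer has bounded $p$, as in (ii), and satisfies Eq. (10). Hence
$$\int_0^\infty xW_0\,dx\le R(0)\int_0^\infty xR''dx\le R(0)^2 .\tag{11}$$
Since $V$ and $V'$ are bounded for $x>0$, it follows that $W_0(V)\to0$. As $R$ is monotone, $V\to re_A$ for some $r\ge0$.

**(v)** Condition (4) forces $r>0$. With $\phi=V_1^2-V_2^2+V_3^2$, the layer equations are
$$\alpha_1V_1''=(\phi+\gamma V_3^2)V_1,\qquad\alpha_2V_2''=-\phi V_2,\qquad\alpha_3V_3''=(\phi+\gamma V_1^2+1)V_3 .\tag{12}$$
Each component is either positive everywhere or identically zero.

Suppose that $V_1\equiv0$. Then $V\to0$, $V_3$ decays exponentially, and $\alpha_2V_2''\le V_2^3$. The maximum principle gives $V_2\ge\sqrt{2\alpha_2}/(x+C)$ for $x\geq0$. Species 1 therefore feels a potential below $-[2\alpha_2-o(1)]/x^2$. Condition (4) says that $2\alpha_2>\alpha_1/4$, which is beyond the Hardy (fall-to-the-center) threshold. A small, compactly supported $V_1$ then lowers $\int(|V'|^2+W_0)$. This integral bounds the cost from above and equals it on $V$, so optimality is contradicted.

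Hence $V_1>0$. Define
$$\zeta=\frac{\alpha_1V_1'/V_1+\alpha_2V_2'/V_2}{\alpha_1+\alpha_2},\qquad q=\frac{\gamma V_3^2}{\alpha_1+\alpha_2}.$$
Equation (12) gives $\zeta'\le q-\zeta^2$. If $Z=\zeta+\int_x^\infty q$ were ever negative, it would satisfy $Z'\le-Z^2$ from there on and blow up. So $\zeta\ge-\int_x^\infty q$, and this bound is integrable on $x>0$ by Eq. (11). Thus $V_1^{\alpha_1}V_2^{\alpha_2}$ does not tend to zero, and $r>0$.

**(vi)** In this step and the next, let $b_0>0$. On the $A$ ray,
$$W(re_A)=\varepsilon[w(r)+o(1)],\qquad w(r)=f_Ar^2(r-b_0)^2(r+b_0/2).$$
On bounded sets one also has $W(v)\ge\varepsilon[w(|v|/|e_A|)-o(1)]$. Indeed, either $W_0\ge C\varepsilon$ dominates the other terms of Eq. (7), or $v$ is within $o(1)$ of the ray. Using $|dv|\ge|dR|$ for the lower bound and the ray itself for the upper bound,
$$d(re_A,r'e_A)=\sqrt\varepsilon\,\big[\,|\Psi(r)-\Psi(r')|+o(1)\big],\qquad\Psi(r)=2|e_A|\int_0^r\sqrt w .\tag{13}$$
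In particular $\sigma_A=\sqrt\varepsilon\,[\Psi(b_0)+o(1)]$.

Let the layer found in (iv) end at $re_A$. I claim that the optimal curve passes within cost $o(\sqrt\varepsilon)$ of this point. Let $h$ be the distance from the $A$ ray and $\ell$ the remaining cost. Near $re_A$, moving first to the ray and then along it shows that $\ell\le C(h^2+\sqrt\varepsilon)$.

As long as $h\ge\varepsilon^{1/3}$, this gives $\ell\le Ch^{3/2}$, while $W\ge ch^2$. So $\ell$ decreases at a rate of at least $c\,\ell^{2/3}$ per unit arclength. The curve must reach $h=\varepsilon^{1/3}$ within an arclength $C\ell^{1/3}$.

Start this argument at a large fixed $x$, where $v$ is as close to $re_A$ as we wish. The point with $h=\varepsilon^{1/3}$, which I call the landing point, then tends to $re_A$. Joining it to the ray costs $O(\varepsilon^{2/3})$, and Eq. (13) proves the claim. The same arclength bound applies to any layer.

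**(vii)** To make the threshold sharp, I must compare different layers. Let $U$ be any layer, ending at $r'e_A$. I show that
$$d(B,r'e_A)\le d(B,re_A)+o(\sqrt\varepsilon).\tag{14}$$

The reason is that $v$ and $U$ merge on the $B$ side. Put $L=(\ln\varepsilon)^2$. Let $z$ and $z'$ be the first points of $v$ and $U$ whose projection on the $B$ ray is $Le_B$. Divide both curves by $L$, and use the variable $\xi=L(x-\mathrm{const})$ centered at these points. Both then solve Eq. (2) for the potential $Q+L^{-2}v_3^2$, up to an error $O(\varepsilon^{2/3})$ in $C^1$.

Write each rescaled curve as $se_B+y$ with $y\perp e_B$. By (ii), both stay within a small distance $\iota$ of $e_B$ for $|\xi|\le cL$. There
$$y''=Hy+O(\iota|y|+L^{-2}),$$
where $H$, half the transverse Hessian of $Q$ at $e_B$, is positive definite. The maximum principle for $|y|^2$ gives $y=O(L^{-2})$, and hence $y'=O(L^{-2})$, on the middle half of the interval. The first integral in Eq. (2) then makes $-s'$ comparable to $1/L$.

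Denote differences between the two curves by $\Delta$. Subtracting their equations and their first integrals gives
$$\Delta y''-H\Delta y=O\big(\iota|\Delta y|+L^{-2}|\Delta s|+\varepsilon^{2/3}\big),$$
$$|\Delta s'|\le CL^{-1}\big(|\Delta s|+|\Delta y|+|\Delta y'|\big)+CL\varepsilon^{2/3}.$$
Use the norm $\|f\|=\sup e^{-c|\xi|}|f|$ with $c$ small. The Green function of $-\partial_\xi^2+H$ gives
$$\|\Delta y\|+\|\Delta y'\|\le C\big(L^{-2}\|\Delta s\|+\varepsilon^{2/3}+e^{-cL}\big).$$
Also $\|\Delta s\|\le C\|\Delta s'\|$, since $\Delta s(0)=0$. These estimates give $\Delta y(0)=O(\varepsilon^{2/3})$. So joining $z$ to $z'$ costs $o(\sqrt\varepsilon)$ for either $W$ or $W_0$.

Now consider the arcs from $z$ and $z'$ to their landing points. The costs remaining at $z$ and $z'$ are $O(L^3)$, while $W,W_0\ge cR^2$ in the $B$ cone for $M\le R\le L^2$. Together with (iv) and (vi), this shows that both arcs stay in $R\le L^2$ and have arclength $O(L^3)$. On them
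$$W_0\ge c\varepsilon^{2/3},\qquad|W-W_0|\le L^C(\varepsilon^{2/3}v_3^2+\varepsilon).$$
So the cost of each arc changes by only $O(L^C\varepsilon^{2/3})=o(\sqrt\varepsilon)$ when $W$ is replaced by $W_0$.

For $W_0$, motion along the $A$ ray is free, so $U$ is a cheapest path from $z'$ to the whole ray. Replacing the arc of $v$ by that of $U$ therefore adds at most $o(\sqrt\varepsilon)$. This proves Eq. (14).

Apply Eq. (14) to both optimal curves, $B\to0$ and $B\to A$. Their costs up to landing must agree within $o(\sqrt\varepsilon)$; call the common value $\mathcal D$. Every $r\in S$ can be reached at a cost of at most $\mathcal D+o(\sqrt\varepsilon)$. Equation (13) then gives
$$\sigma_B=\mathcal D+\sqrt\varepsilon\,\Big[\min_{r\in S}\Psi(r)+o(1)\Big],\qquad\sigma_{AB}=\mathcal D+\sqrt\varepsilon\,\Big[\min_{r\in S}|\Psi(b_0)-\Psi(r)|+o(1)\Big].\tag{15}$$
The minima are attained at the limiting landing points of the two curves. In particular $\inf S\in S$, so $K>0$ by (v).

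Since $\Psi(r)/\Psi(b_0)=\Phi(r/b_0)$, Eq. (5) follows. For $b_0>\sqrt K$ its right side lies strictly between $-1$ and $1$, which gives two of the strict triangle inequalities. The third holds because $\sigma_B\ge c$ while $\sigma_A\to0$. This proves (b).

**(viii)** Finally let $0\le b_0<\sqrt K$. Statement (a) follows if the optimal curve from $B$ to $0$ passes through $A$. Suppose that it does not, so that it is a single profile.

I first show that it reaches the scale of $A$ close to the ray. Let $\tau=\sqrt{W_0}/R^2$. For $|A|/2\le R\le C$, Eq. (7) gives $|W-W_0|\le o(1)(W_0+R^4)$ uniformly. If $\tau$ is small, then $h\le C\tau R$, and the remaining cost is at most $[C\tau^2+o(1)]R^3$. The curve must later cross the radii from $3R/4$ to $R/2$, so there it contains a point where $\tau$ has dropped to at most $C\tau^2+o(1)$.

By (iv), we can start with $\tau$ below any small $\tau_0$, at a radius exceeding $|A|$ by a fixed factor. Repeat the last argument while $R>6|A|$. This gives a point with $(1+c)|A|\le R\le6|A|$ and remaining cost at most $[C\tau_0^2+o(1)]|A|^3$. Afterwards, reaching an angle $\eta$ from the ray with $|A|/2\le R\le2|A|$ would cost at least $c\eta^2|A|^3$. So the angle in this range can be made as small as we wish.

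Now divide $v$ by $b$, so that $A\to e_A$. The potential becomes $Q+(l_3/b^2)v_3^2$, up to $o(1)$ in $C^2$. Write $v-A=s\,e_A/|e_A|+y$ with $y\perp e_A$. Let $T(y)\ge c|y|^2$ be the quadratic form of $Q$ at $e_A$, plus $(l_3/b^2)y_3^2$. In a sufficiently small fixed ball around $A$, the Hessians of $W$ and $T$ differ by at most a prescribed $\iota$. Up to errors $O(\iota|v-A|^2)$, Eq. (2) gives
$$\langle y,y''\rangle=T,\qquad ss''=0,\qquad s'^2\le T .$$
The function $G=|y|^2-s^2/2$ therefore satisfies
$$G''\ge T-C\iota\,(s^2+|y|^2).$$
For small $\iota$, this is positive wherever $G>0$.

The profile crosses the ball from $s>0$ to $s<0$, with $G<0$ at both ends. At $s=0$ it has $G>0$, because it misses $A$. So $G$ has a positive interior maximum, which is impossible. This proves (a) and completes the proof. ∎

If all layers end at the same point, Eq. (5) takes the closed form
$$\cos^2\frac\theta2=\frac{3-(1+2t)^{3/2}(3-9t+5t^2)}{3+3\sqrt3},\qquad t=\frac{\delta_A^c}{\delta_A},\qquad\delta_A^c=\frac{f_A}{f_B}\sqrt{\frac K3}\;\delta_B^{3/2}.\tag{16}$$
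I have not proved this uniqueness, and the wetting line $\delta_A^c$ does not depend on it. Without it, Eq. (16) still bounds the limiting $\cos^2(\theta/2)$ from below. Hence $\theta\lesssim3.85\,(1-t)$ near the transition, and the angle vanishes at least linearly. The exponent close to $1/3$ fitted in Ref. [3], which was not claimed there to be universal, does not persist at weak binding.

I have not evaluated $K$, but Eq. (8) bounds it. Along a layer $p'=2|\omega'|^2+R^2Q(\omega)$, and the first integral shows that $p$ rises from $-1/|e_B|$ to $0$. Since $R\ge\sqrt K\,|e_A|$, integration gives
$$K\le\frac1{8(\alpha_1+\alpha_2)(\alpha_2+\alpha_3)J^2},$$
where $J$ is the least value of $\int\sqrt Q\,|d\omega|$ between the two rays on the surface $|\omega|=1$.

These results are asymptotic, and the statements about shape concern large droplets. The particular couplings of Ref. [1], with $\delta_A\approx0.3$ and $\delta_B$ up to $3.6$, are not small. For those points the evidence remains the numerical work of Refs. [2,3].

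The theorem also bears on the thin shells proposed in Ref. [1] and on the denser ones sought in Ref. [3]. By Eq. (6), the density of species 2 in liquid $A$ is $X\delta_B/3$ times its density in liquid $B$. For a wetting shell this ratio is at most $[K+o(1)]\delta_B/3$. Moreover, for $0<X_0<\infty$ only a cost $2\int|v'|^2dx=O(\sqrt\varepsilon)$ remains after landing. By the Cauchy–Schwarz inequality, the coating then extends over at least $c\,\delta_B^{-3/4}$ healing lengths of the core. At weak binding and fixed $\gamma$, an equilibrium shell is thus much more dilute and much more diffuse than its core, for every mixture covered by the theorem.

[1] Y. Ma and X. Cui, Phys. Rev. Lett. **134**, 043402 (2025).

[2] F. Ancilotto, arXiv:2505.16554; see also arXiv:2508.19082.

[3] F. Ancilotto, "Wetting of quantum fluids: a route to free-standing shell-shaped quantum droplets," arXiv:2605.28469.

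[4] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[5] J. O. Indekeu and B. Van Schaeybroeck, Phys. Rev. Lett. **93**, 210402 (2004); J. Berx, N. Van Thu and J. O. Indekeu, arXiv:2511.21220.

[6] J. W. Cahn, J. Chem. Phys. **66**, 3667 (1977).

[7] A. Zuniga and P. Sternberg, arXiv:1604.03645; A. Monteil and F. Santambrogio, arXiv:1602.05487.

[8] S. Baldo, Ann. Inst. H. Poincaré Anal. Non Linéaire **7**, 67 (1990). For the classical engulfing criterion, see S. Torza and S. G. Mason, J. Colloid Interface Sci. **33**, 67 (1970).

[9] G. R. Lawlor, "Double bubbles for immiscible fluids in $\mathbb R^n$," arXiv:1212.4580, Theorem 8.1.
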